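\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Pd}{\check{\PP}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary count of the conics 5-fold tangent to a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gathmann's formula for the number $n_d$ of smooth
conics that touch a general plane curve of degree $d$ at five points. His proof
uses relative Gromov-Witten invariants and a recursion run on a computer. We
work in the ordinary $\PP^5$ of conics and start from the formula of de
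Jonqui\`eres. If the tangencies are imposed one at a time, and the double lines
are removed whenever they form a component, then all intersections are proper.
Their multiplicities can be read off from explicit polynomials in one variable,
and the whole computation can be done by hand.
\end{abstract}

\maketitle

Fix a general complex plane curve $Y$ of degree $d\ge5$. Conics depend on five
parameters, so only finitely many smooth ones should touch $Y$ at five points.
We denote their number by $n_d$. Gathmann \cite{G} proved that
\[ n_d=\frac1{5!}\,d\,(d-3)\,(d-4)\,
   (d^7+12d^6-18d^5-540d^4+251d^3+5712d^2-1458d-14580), \]
and our aim is to derive this formula by elementary means.

The question is an old one. Berner \cite{B} considered it for quintics. Cayley's
memoir \cite{C}, which builds on work of de Jonqui\`eres and of Zeuthen \cite{Z},
already lists an expression for the number under the symbol $(1,1,1,1,1)$. These
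papers predate a rigorous theory of multiplicities. The difficulty is that every
double line satisfies the five tangency conditions, so that the formula of de
Jonqui\`eres counts a whole surface of unwanted solutions along with the smooth
conics. Vainsencher \cite{V2} attacked this surface by blowing up the space of
conics. As reported in \cite{G}, excess, non-reduced and embedded components
prevented him from finishing the count. Gathmann passed to relative stable maps
instead. He computed a virtual number by running his recursion for relative
Gromov-Witten invariants in Maple, and then evaluated the virtual fundamental
class on two kinds of double covers, one of which has excess dimension. We know
of no other complete proof.

In this paper we stay in $\PP^5$ and avoid excess intersections altogether.
After three tangency conditions the double lines still have the expected
dimension, so we can simply subtract them as a cycle. On the remaining surface,
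the fourth condition produces a curve of double lines, supported on the tangents
of $Y$. This is again the expected dimension, and we subtract again. On the
remaining curve, the fifth condition produces finitely many double lines,
supported on the bitangents and flex tangents. Two observations control this
process. Factoring a difference of two squares shows which double lines can be
limits of other solutions (lemma \ref{rigid}). At each limit that matters, two of
the tangencies put the conic into the form $\lambda^2-t$, with $\lambda$ a
polynomial of degree at most 3 (lemma \ref{normal}). The outcome is
\[ n_d=J_d-\frac1{5!}\,d\,(d-2)(d-3)(d-4)\,(40d^3-310d^2-84d+3174), \]
where $J_d$ is the de Jonqui\`eres number. We need no stable maps, virtual
classes, blow-ups or machine computations.

Several of the ideas are borrowed. Correcting the formula of de Jonqui\`eres for
degenerate conics, and looking for these along bitangents and flex tangents, goes
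back to \cite{C} and \cite{Z}. The iterated contact schemes are those of
Vainsencher \cite{V1}. Setting aside the unwanted components after each step is
the principle of the St\"uckrad-Vogel algorithm \cite{SV}.

The case $d=6$ is of particular interest. The number $n_6=70956$ is the main
input for Gathmann's count of rational curves in a non-primitive class on a K3
double plane; see \cite{G}, or \cite{D} section 4.2 for a recent account. We do
not repeat this application.

Section \ref{sec-jonq} introduces the schemes $T_k$ of $k$-fold tangent conics
and the number $J_d$. Section \ref{sec-comp} describes their components and their
local structure at double lines. In section \ref{sec-corr} we carry out the three
subtractions and obtain $n_d$ in corollary \ref{final}.

\section{The de Jonqui\`eres number}\label{sec-jonq}

Let $\PP^5$ be the space of conics and $\Pd$ the space of lines, with hyperplane
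classes $h$ and $\ell$. We use the same letter for a curve and its equation, and
write $C\cdot Y$ for the divisor that a curve $C$ cuts on $Y$. On $Y^k$ we have
the diagonals $\Delta_{ij}=\{p_i=p_j\}$ and the pull-backs $H_i$ of the class of
$\calO_Y(1)$. The canonical class of the $i$-th factor is $(d-3)H_i$. Pull-backs
are omitted from the notation.

\begin{definition}
For $0\le k\le5$ let $E_k$ be the bundle of rank $2k$ on $Y^k$ with fibers
$H^0(\calO_Y(2)|_{2D})$, where $D=p_1+\dots+p_k$. The universal conic gives a
section of $E_k\otimes\calO_{\PP^5}(1)$. We denote its zero scheme by
\[ T_k=\{(Q,p_1,\dots,p_k):Q\cdot Y\ge2D\}\subset\PP^5\times Y^k. \]
\end{definition}

\begin{remark}\label{step}
The kernel of $E_k\to E_{k-1}$, twisted by $\calO_{\PP^5}(1)$, is a bundle of
1-jets at $p_k$. It has rank 2 and top Chern class
\[ \tau_k=\xi_k\,(\xi_k+(d-3)H_k),\qquad\text{where}\quad
   \xi_k=h+2H_k-2\sum_{i<k}\Delta_{ik}. \]
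Inside $T_{k-1}\times Y$, the scheme $T_k$ is the zero scheme of a section
$\sigma_k$ of this bundle. If $z$ is a local coordinate on $Y$ and $r(z)$ is an
equation of the \emph{residual divisor} $Q\cdot Y-2(p_1+\dots+p_{k-1})$, then
$\sigma_k$ is given by $(r,\partial r/\partial z)$.
\end{remark}

\begin{remark}\label{length}
We will use the following standard fact (\cite{F} section 14.1). Suppose that a
section of a bundle of rank $n$ on a pure-dimensional scheme $X$ has a zero
scheme $Z$ of codimension $n$. If $X$ is Cohen-Macaulay at the generic points of
$Z$, then the top Chern class of the bundle is represented by the cycle $[Z]$, in
which each component is counted with its length.
\end{remark}

\begin{definition}
The de Jonqui\`eres number is
$J_d=\frac1{5!}\deg\,(\tau_1\cdots\tau_5\cdot[\PP^5\times Y^5])$.
\end{definition}

\begin{proposition}\label{jonq}
With $g=\frac12(d-1)(d-2)$ we have
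\begin{align*}
J_d&=2^5\sum_{i=0}^5\binom gi\binom{2d-5-i}{5-i}\\
&=\frac{d(d-3)(d-4)}{5!}\,
  (d^7+12d^6-18d^5-500d^4-139d^3+6248d^2+1884d-20928).
\end{align*}
\end{proposition}

\begin{proof}
The first line is the formula of de Jonqui\`eres. We recall how it follows from
the standard facts on the symmetric products $Y^{(m)}$ in \cite{ACGH} chapter
VIII. Let $\eta$ be the cohomology class of the divisors containing a given
point, and $\theta$ the pull-back of the theta class. The bundle on $Y^{(10)}$
with fiber $H^0(\calO_Y(2)|_{D'})$ at $D'$ has total Chern class
$(1-\eta)^{g+9-2d}e^{\theta/(1-\eta)}$. The doubling map $Y^{(5)}\to Y^{(10)}$
pulls $\eta$ and $\theta$ back to $2\eta$ and $4\theta$, and on $Y^{(5)}$ we have
$\deg\eta^{5-i}\theta^i=i!\binom gi$. As $5!\,J_d=\deg c_5(E_5)$, this gives
\[ J_d=\sum_{i=0}^5 4^i\binom gi\,2^{5-i}\binom{2d-5-g}{5-i}, \]
the coefficient of $t^5$ in $(1+4t)^g(1+2t)^{2d-5-g}$. Substituting
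$1+4t=(1+2t)+2t$ yields the first line. It can be rewritten as
\[ 5!\,J_d=\sum_{i=0}^5\binom5i\prod_{j=0}^{i-1}(d^2-3d+2-2j)
   \prod_{j=i}^4(4d-10-2j), \]
and multiplying out these six terms gives the second line.
\end{proof}

\section{The components of $T_k$}\label{sec-comp}

We begin with the double lines.

\begin{definition}
Let $S_k\subset\Pd\times Y^k$ be the scheme of all $(L,p_1,\dots,p_k)$ with
$L\cdot Y\ge D$. The Veronese map $L\mapsto L^2$ makes it a closed subscheme of
$T_k$, whose points are exactly those where the conic is a double line. Let $G_k$
be the scheme-theoretic closure of $T_k\setminus S_k$ in $T_k$.
\end{definition}

All of $T_k$, $S_k$, $G_k$ are invariant under permutations of the marked points
$p_i$.

\begin{remark}\label{Sk}
The scheme $S_k\subset S_{k-1}\times Y$ is the family of divisors
$L\cdot Y-p_1-\dots-p_{k-1}$. So it is finite and flat of degree $d-k+1$ over
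$S_{k-1}$, and it is a Cartier divisor of class
\[ f_k=\ell+H_k-\sum_{i<k}\Delta_{ik}. \]
In particular $S_k$ is finite and flat over $S_0=\Pd$. It is \'etale over the
lines transverse to $Y$, and hence a generically reduced surface. On the Veronese
surface we have $h=2\ell$, so $\xi_k=2f_k$ and
\begin{equation}\label{alpha}
\tau_k\cdot[S_{k-1}\times Y]=\alpha_k\cdot[S_k],\qquad\text{where}\quad
\alpha_k=4\ell+(2d-2)H_k-4\sum_{i<k}\Delta_{ik}.
\end{equation}
\end{remark}

For a line or a reduced conic $C$ with $C\cdot Y=\sum m_p\,p$ we set
\[ e(C)=\sum_{p\in C\cap Y}(m_p-1)=d\deg C-\#(C\cap Y). \]

\begin{lemma}\label{general}
For general $Y$, the lines, the pairs of distinct lines, and the smooth conics
with $e(C)\ge j$ form sets of dimension at most $2-j$, $4-j$, and $5-j$,
respectively. A set of negative dimension is empty.
\end{lemma}

\begin{proof}
Fix $C$. The forms of degree $d$ surject onto $H^0(\calO_C(d))$, which has
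dimension $d\deg C+1$. In this space, the sections with exactly $n$ distinct
zeros depend on at most $n+1$ parameters. Indeed, on each component of $C$ such a
section is determined by its divisor and a scalar. For a pair of lines, either
the node is not a zero and one scalar determines the other, or it is a zero and
only $n-1$ zeros can move. So $e(C)\ge j$ is a condition of codimension at least
$j$ on $Y$. Now let $C$ vary in its family of dimension 2, 4 or 5, and take the
fiber of the incidence variety over a general $Y$.
\end{proof}

Thus every line has $e\le2$. We call the lines with $e=1$ \emph{simple tangents}.
The lines with $e=2$ are the bitangents and the flex tangents. By Pl\"ucker's
formulas (\cite{H} exercise IV.2.3) their numbers are
\begin{equation}\label{pluecker}
\tfrac12\,d(d-2)(d-3)(d+3)\qquad\text{and}\qquad3d(d-2).
\end{equation}

\begin{corollary}\label{open}
The scheme $T_k\setminus S_k$ is a local complete intersection of pure dimension
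$5-k$. The number $n_d$ is finite, and $T_5\setminus S_5$ consists of $5!\,n_d$
reduced points.
\end{corollary}

\begin{proof}
At a point of $T_k\setminus S_k$ we have
$e(Q)\ge2k-\#\{p_1,\dots,p_k\}\ge k$. As $T_k$ is finite over $\PP^5$ and is
locally defined by $2k$ equations, the first claim follows from lemma
\ref{general}.

For $k=5$ the lemma shows that $Q$ is smooth and $e(Q)=5$. So the $p_i$ are
distinct, the contact at each of them has order exactly 2, and there is no
further tangency. Hence every 5-fold tangent smooth conic gives exactly $5!$
points. Consider a tangent vector to $T_5$ at one of them, with conic
$Q+\epsilon Q'$. In a coordinate $z$ centered at $p_i$, this conic restricts on
$Y$ to a unit times $(z-\epsilon a_i)^2=z^2-2\epsilon a_iz$, where $a_i$ is the
velocity of $p_i$. So $Q'$ vanishes at five points of the smooth conic $Q$. It is
therefore a multiple of $Q$, and then all $a_i$ are zero.
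\end{proof}

Next we find out where $G_k$ can meet $S_k$.

\begin{lemma}\label{rigid}
Let $k\ge3$, and let $(L_0,p_1,\dots,p_k)\in S_k$ be a point such that $D$ and
$L_0\cdot Y-D$ are disjoint. Then $T_k=S_k$ as schemes near this point.
\end{lemma}

\begin{proof}
Let $(R,\mm)$ be the completed local ring of $T_k$ at the point. Choose affine
coordinates $x,y$ around $D$ such that $L_0=y$ and $x|_Y$ is unramified at the
points of $D$. Completing the square, we write the universal conic over $R$ as
\[ Q=L^2-q(x), \]
where $L\equiv y$ modulo $\mm$ is linear and $q\in\mm[x]$ has degree at most 2.

Let $p$ be a point of multiplicity $m>0$ in $D$. Put $z=x-x(p)$ and expand
functions on $Y$ in $R[[z]]$. Near $p$, the universal divisor $D$ is given by a
monic polynomial $w\equiv z^m$ modulo $\mm$, and $w^2$ divides $Q$. By assumption
$y|_Y$ has order exactly $m$ at $p$, so $Q/w^2$ is a unit. Taking its square
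root, we get $Q=s^2$, where $s$ is a unit times $w$. We choose the sign such that
$s\equiv y$ modulo $\mm$. Then
\[ q=(L-s)(L+s). \]
As $L+s\equiv2y$ modulo $\mm$, the Weierstrass preparation theorem shows that
$L+s$ is a unit times a monic polynomial $W_p\equiv z^m$. By Weierstrass
division, $W_p$ is not a zero divisor in $R[[z]]$, and it divides $q$ in
$R[z]=R[x]$.

The monic polynomials $W_p$ for the various $p$ are pairwise coprime modulo
$\mm$, hence pairwise comaximal. So their product divides $q$. This product is
monic of degree $k\ge3$, which forces $q=0$. Thus $Q=L^2$, and at each $p$ we get
that $L=s$ is divisible by $w$. This says that $\operatorname{Spec}R\to T_k$
factors through $S_k$.
\end{proof}

\begin{corollary}\label{limits}
Let $k\in\{3,4\}$ and $(L_0,p_1,\dots,p_k)\in G_k\cap S_k$, and write
$L_0\cdot Y=\sum m_p\,p$. Then $e(L_0)\ge k-2$. If equality holds, as it must for
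$k=4$, then
\[ D=a+b+\sum_{p\in L_0\cap Y}(m_p-1)\,p \]
for two distinct points $a,b$ at which $L_0$ meets $Y$ transversally.
\end{corollary}

\begin{proof}
Let $A$ be the part of $D$ supported at the points where $D$ and $L_0\cdot Y$
have the same multiplicity. If $\deg A\ge3$, we forget the other marked points
and apply lemma \ref{rigid} to $A$. It shows that all nearby points of $T_k$ are
double lines, so the given point is not on $G_k$. Hence $\deg A\le2$. As
$D-A\le\sum(m_p-1)\,p$, we obtain
\[ k-2\le\deg(D-A)\le e(L_0). \]
If $e(L_0)=k-2$, then $D-A=\sum(m_p-1)\,p$. The divisor $A$ has degree 2 and is
disjoint from $D-A$, so it consists of two transverse intersection points.
\end{proof}

The two points $a$ and $b$ provide a normal form. From now on, local statements
refer to the analytic topology.

\begin{lemma}\label{normal}
Let $L_0$ be a line that meets $Y$ transversally at the points $a\ne b$. Near
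$(L_0^2,a,b)$ the scheme $T_2$ is smooth, with coordinates $(L,t)$ in a
neighborhood of $(L_0,0)\in\Pd\times\CC$ that have the following properties.
\begin{enumerate}
\item[(i)] The conic $Q$ is a double line if and only if $t=0$, and then $Q=L^2$.
\item[(ii)] Near each point $p\ne a,b$ of $L_0\cap Y$, the divisors $L\cdot Y$
and $Q\cdot Y$ have equations $\lambda$ and $\lambda^2-t$, where
\[ \lambda=z,\qquad\lambda=z^2+u,\qquad\text{or}\qquad\lambda=z^3+uz+v \]
for $m_p=1,2,3$, respectively. Here $z$ is a local coordinate on $Y$ that depends
holomorphically on $L$, and $u,v$ are functions of $L$.
\item[(iii)] The $e(L_0)$ functions $u,v$ that occur in (ii), for all $p$
together, are part of a coordinate system on $\Pd$ centered at $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ and $b$ move on $Y$. By transversality, the line $L$ joining them
identifies $Y^2$ locally with $\Pd$. Let $L_a$ and $L_b$ be the tangents of $Y$
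at $a$ and $b$, and choose equations for the three lines holomorphically. These
equations are homogeneous coordinates on $\PP^2$, and $Q\cdot Y\ge2a+2b$ says
that the coefficients of $L_a^2$, $L_b^2$, $LL_a$ and $LL_b$ in $Q$ vanish. So
$T_2$ is locally parametrized by
\[ Q=L^2-t\,L_aL_b, \]
and (i) follows.

The form $L_aL_b$ does not vanish at $p$. So near $p$ we can put
$\lambda=L/\sqrt{L_aL_b}$, and then $Q/(L_aL_b)=\lambda^2-t$. For $L=L_0$ the
function $\lambda$ on $Y$ has a zero of order $m=m_p$. Any holomorphic
deformation of such a function becomes $z^m+u_{m-2}z^{m-2}+\dots+u_0$ in a
suitable coordinate depending on the parameters. This is the versal deformation
of $z^m$, see \cite{AGV} section 8, and it gives (ii).

A first order change of the coordinate $z$, or of the factor $\sqrt{L_aL_b}$,
changes $\lambda$ by a multiple of $z^{m-1}$. Hence, for a first order variation
$\delta L$ of $L_0$,
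\[ \delta u_{m-2}\,z^{m-2}+\dots+\delta u_0\equiv\delta L/\sqrt{L_aL_b}
   \pmod{z^{m-1}}. \]
So (iii) says that linear forms restrict surjectively to the scheme
$\sum(m_p-1)\,p$. This is true because its length is $e(L_0)\le2$.
\end{proof}

\section{Computation of the correction terms}\label{sec-corr}

We now follow the product $\tau_1\cdots\tau_5$ through its last three factors.
Equations between cycles on $T_k$ are meant in the Chow group of
$\PP^5\times Y^k$. We abbreviate
\[ M=d\,(d-2)(d-3)(d-4). \]

\begin{lemma}\label{third}
$\tau_1\tau_2\tau_3\cdot[\PP^5\times Y^3]=[G_3]+[S_3]$.
\end{lemma}

\begin{proof}
By remark \ref{Sk} and corollary \ref{open}, $T_3$ has the expected dimension 2.
So the left hand side is $[T_3]$. By lemma \ref{rigid}, the schemes $T_3$ and
$S_3$ agree at the generic points of $S_3$.
\end{proof}

\begin{lemma}\label{fourth}
$\tau_4\cdot[G_3\times Y]=[G_4]+\beta\cdot[S_4]$, where
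\[ \beta=6\ell+(2d-4)(H_1+H_2+H_3)-4(\Delta_{12}+\Delta_{13}+\Delta_{23})
   -(\Delta_{14}+\Delta_{24}+\Delta_{34}). \]
\end{lemma}

\begin{proof}
Let $Z$ be the zero scheme of $\sigma_4$ on $G_3\times Y$. Away from $S_4$ it is
$T_4\setminus S_4$. By corollary \ref{limits}, $Z\cap S_4$ is finite over the
curve of tangent lines. So $Z$ has pure dimension 1. To find its components in
$S_4$ we may ignore the finitely many lines with $e=2$.

Let $L_0$ be a simple tangent with point of contact $p$. By corollary
\ref{limits} we only need the points of $S_3$ with $D=a+b+p$. Say $p_i=p$, and
let $z_i$ be the coordinate of this marked point. By lemma \ref{normal}, the
equations of $T_3$ are
\[ (z_i^2+u)^2=t,\qquad z_i\,(z_i^2+u)=0. \]
For $t\ne0$ they are equivalent to
\begin{equation}\label{G3}
z_i=0,\qquad t=u^2.
\end{equation}
So $G_3$ passes through the given point, and is locally the smooth surface
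(\ref{G3}), parametrized by $L$. Since $(z^2+u)^2-u^2=z^2(z^2+2u)$, the residual
divisor has the equation
\begin{equation}\label{residual}
r=z^2+2u\quad\text{near }p,\qquad r=z^2-u^2\quad\text{near }c,
\end{equation}
where $c$ is any transverse intersection point other than $a,b$. It has no points
near $a$ or $b$. The ideal $(r,\partial r/\partial z)$ of $Z$ is therefore $(z,u)$
near $p$, and $(z,u^2)$ near $c$.

Among the points of $S_4$ over simple tangents, consider those where $p_i$ is the
only marked point at the point of contact, and those where both $p_i$ and $p_j$
are there. Let $\Gamma_i$ and $\Gamma_{ij}$ be the closures of these loci, as
reduced curves. By remark \ref{length} and corollary \ref{open} we have shown that
\begin{equation}\label{cycle}
\tau_4\cdot[G_3\times Y]=[G_4]+\sum_{i=1}^3\big(2[\Gamma_i]+[\Gamma_{i4}]\big).
\end{equation}

It remains to find the classes of these curves. At a point of $\Gamma_i$ or
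$\Gamma_{ij}$ over a simple tangent, $S_4$ is given by $u=-z_i^2$, together with
$z_j=-z_i$ in the second case. The other marked points are determined by $L$. So
$S_4$ is smooth there, and $z_i$ is a reduced equation of the curve. As
$z_i-z_j=2z_i$, we get
\[ [\Gamma_{ij}]=\Delta_{ij}\cdot[S_4]. \]
The derivative of $L|_Y$ at its zero $p_i$ is a section of a line bundle on $S_4$
of class $\ell+H_i+(d-3)H_i$. It vanishes where $L$ is tangent at $p_i$, and in
our coordinates it is $2z_i$. Hence
\[ [\Gamma_i]+\sum_{j\ne i}[\Gamma_{ij}]=(\ell+(d-2)H_i)\cdot[S_4]. \]
Substituting the last two equations into (\ref{cycle}) proves the lemma.
\end{proof}

\begin{lemma}\label{fifth}
$\deg\,(\tau_5\cdot[G_4\times Y])=5!\,n_d+M\,(24d^3-168d^2-12d+1296)$.
\end{lemma}

\begin{proof}
By corollary \ref{open}, the zeros of $\sigma_5$ outside $S_5$ contribute
$5!\,n_d$. The other zeros lie over $G_4\cap S_4$, where corollary \ref{limits}
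leaves two cases. In both of them $G_4$ will be seen to be a reduced curve, so
remark \ref{length} applies.

Case 1: $L_0$ is a bitangent with points of contact $p,p'$, and $D=a+b+p+p'$.
There are $4!\binom{d-4}2$ such points for each bitangent, so by (\ref{pluecker})
there are $6(d+3)(d-5)M$ in total. Write $\lambda=z^2+u$ near $p$ and
$\lambda=z^2+v$ near $p'$. Then $u,v$ are coordinates on $\Pd$. Applying
(\ref{G3}) at both points, we see that $G_4$ is locally the nodal curve $u^2=v^2$,
with $t=u^2$. By (\ref{residual}), the ideal of the zero scheme of $\sigma_5$ is
$(z,u)$ at $p$, it is $(z,v)$ at $p'$, and it is $(z,u^2)$ at each of the $d-6$
unmarked transverse points. The lengths are 2, 2 and 4. So each point of this
type contributes
\[ 2+2+4(d-6)=4(d-5). \]
(For $d=5$ there are no such points, in agreement with the count above.)

Case 2: $L_0$ is the tangent at a flex $p$, and $D=a+b+2p$. There are
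$12\binom{d-3}2$ such points for each flex, so $18M$ in total. Near $p$ we have
$\lambda=z^3+uz+v$, and again $u,v$ are coordinates on $\Pd$. Let $z_1,z_2$ be the
coordinates of the two marked points near $p$, and assume $t\ne0$. Then $\lambda$
does not vanish at the zeros of $\lambda^2-t$. As $(\lambda^2-t)'=2\lambda\lambda'$
and $\lambda'$ is quadratic, $\lambda^2-t$ has no zero of order 4 or more. Hence
$z_1\ne z_2$, and the equations of $T_4$ become
\[ \lambda'(z_1)=\lambda'(z_2)=0,\qquad\lambda(z_1)^2=\lambda(z_2)^2=t. \]
The first two give $z_1=-z_2=:s\ne0$ and $u=-3s^2$. Then
$\lambda(\pm s)=v\mp2s^3$, so the last two give $v=0$ and $t=4s^6$. Thus $G_4$ is
locally a smooth curve with coordinate $s$. The identity
\[ (z^3-3s^2z)^2-4s^6=(z^2-s^2)^2\,(z^2-4s^2) \]
shows that $r=z^2-4s^2$ near $p$. Near each of the $d-5$ unmarked transverse
points we have $r=z^2-4s^6$. The ideals are $(z,s^2)$ and $(z,s^6)$, so each point
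of this type contributes
\[ 2+6(d-5)=6d-28. \]

The two cases add up to $M\,\big(24(d+3)(d-5)^2+18(6d-28)\big)$, which is the
expression in the lemma.
\end{proof}

To evaluate the cycles set aside in lemmas \ref{third} and \ref{fourth}, we need
some intersection numbers on the surface $S_5$.

\begin{lemma}\label{table}
For distinct indices $i,j,k,l$, the following hold on $S_5$:
\begin{gather*}
\ell^2=\ell H_i=\ell\Delta_{ij}=(d-1)M,\qquad H_iH_j=dM,\qquad H_i\Delta_{ij}=M,\\
H_k\Delta_{ij}=(d+1)M,\qquad\Delta_{ij}\Delta_{ik}=3M,\qquad
\Delta_{ij}\Delta_{kl}=(d+3)M.
\end{gather*}
\end{lemma}

\begin{proof}
By symmetry and remark \ref{Sk}, a product involving $n$ indices can be computed
on $S_n$ and then multiplied by $(d-n)\cdots(d-4)$.

A divisor of degree 2 on $Y$ spans a unique line, so $S_2\cong Y^2$. The
coordinates $p_1\wedge p_2$ of this line vanish simply along the diagonal, so
$\ell=H_1+H_2-\Delta_{12}$. The first row now follows from $H_i^2=0$,
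$H_1H_2=d^2$, $H_i\Delta_{12}=d$ and $\Delta_{12}^2=-d(d-3)$ on $Y^2$.

On the diagonal of $S_2$ we have $\ell=(d-1)H_1$. Hence $\Delta_{12}\cdot[S_3]$ is
the class $\varphi=(d-1)H_1+H_3-2\Delta_{13}$, the restriction of $f_3$, on the
surface $Y^2$ of all $(p_1,p_3)$. There we compute
\[ \varphi H_3=d(d-2)(d+1),\qquad\varphi\Delta_{13}=3d(d-2),\qquad
   \varphi^2=2d(d-2)(d-3). \]
The first two numbers give the first two entries of the second row. Finally, $f_4$
restricts to $\varphi+(d-3)H_3$ on the locus where $p_2=p_1$ and $p_4=p_3$. So the
degree of $\Delta_{12}\Delta_{34}$ on $S_4$ is
$\varphi^2+(d-3)\varphi H_3=d(d-2)(d-3)(d+3)$.
\end{proof}

\begin{lemma}\label{surface}
$\deg\,(\alpha_5\,(\alpha_4+\beta)\cdot[S_5])=M\,(16d^3-142d^2-72d+1878)$.
\end{lemma}

\begin{proof}
For distinct $i,j\le4$, lemma \ref{table} gives
\begin{alignat*}{2}
\alpha_5\,\ell/M&=(d-1)\,(4+(2d-2)-16)&&=2d^2-16d+14,\\
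\alpha_5H_i/M&=4(d-1)+(2d-2)\,d-4\,(1+3(d+1))&&=2d^2-10d-20,\\
\alpha_5\Delta_{ij}/M&=4(d-1)+(2d-2)(d+1)-4\,(6+2(d+3))&&=2d^2-4d-54.
\end{alignat*}
In $\alpha_4+\beta$ the coefficient of $\ell$ is 10, the coefficients of the $H_i$
add up to $8d-14$, and those of the $\Delta_{ij}$ add up to $-27$. The sum of the
three rows with these weights is $16d^3-142d^2-72d+1878$.
\end{proof}

Gathmann's formula now follows by adding up.

\begin{corollary}\label{final}
A general plane curve of degree $d\ge5$ has exactly
\[ n_d=\frac1{5!}\,d\,(d-3)\,(d-4)\,
   (d^7+12d^6-18d^5-540d^4+251d^3+5712d^2-1458d-14580) \]
smooth 5-fold tangent conics.
\end{corollary}

\begin{proof}
By lemmas \ref{third} and \ref{fourth} and equation (\ref{alpha}),
\[ \tau_1\cdots\tau_4\cdot[\PP^5\times Y^4]=[G_4]+(\alpha_4+\beta)\cdot[S_4]. \]
Take the product with $Y$ and multiply by $\tau_5$. Using (\ref{alpha}) again,
together with lemmas \ref{fifth} and \ref{surface}, we get
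\[ 5!\,J_d=5!\,n_d+M\,(40d^3-310d^2-84d+3174). \]
The last term equals $d(d-3)(d-4)\,(40d^4-390d^3+536d^2+3342d-6348)$. Subtracting
it from the value of $5!\,J_d$ in proposition \ref{jonq} gives the result.
\end{proof}

\begin{remark}
In low degrees the de Jonqui\`eres number splits as follows.
\[ \begin{array}{|c|c|c|c|c|}\hline
d&5&6&7&8\\ \hline
J_d&2016&71136&688128&3903872\\ \hline
\text{double lines}&1&180&3906&25136\\ \hline
n_d&2015&70956&684222&3878736\\ \hline
\end{array} \]
The first column has a familiar meaning. The conics cut out the canonical system
on a plane quintic, and a curve of genus 6 has 2016 odd theta characteristics. One
of these is $\calO_Y(1)$, which corresponds to the double lines.
\end{remark}

\end{document}
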